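# Number fields with the same zeta function and prescribed class groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that for any finite abelian groups $A_1,\dots,A_m$ there are number fields $K_1,\dots,K_m$ with isomorphic adele rings, hence the same zeta function, such that $\mathrm{Cl}(K_i)\cong A_i\oplus X$ for a single group $X$. In particular, every positive rational number is the quotient of the class numbers of two fields with the same zeta function. This settles the question whether, for every prime $p$, such fields can have different $p$-class numbers. For odd $p$ we obtain the quotient $p$ in degree $4p$, and in larger degree we prescribe both $p$-class groups exactly.

## 1. Introduction

Two number fields are *arithmetically equivalent* if they have the same Dedekind zeta function. They are *locally isomorphic* if $K\otimes\mathbb Q_\ell\cong K'\otimes\mathbb Q_\ell$ for all $\ell\le\infty$. Locally isomorphic fields have isomorphic adele rings and are arithmetically equivalent.

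The zeta function determines the product $h(K)\,\mathrm{Reg}(K)$ of the class number and the regulator. How much does it know about $h(K)$?

> **Problem.** Do there exist, for every prime $p$, arithmetically equivalent number fields whose class numbers have different $p$-parts?

De Smit studied this question in [dS1, dS2]. Bartel and Page [BP, §1.2], who proved an analogue for isospectral 3-manifolds, record it as "an old open problem".

### Previous results

- Perlis [Pe] showed that the $p$-class groups are isomorphic when $p$ does not divide the degree of the common Galois closure.
- De Smit and Perlis [dSP] found examples for $p=2$, including locally isomorphic ones.
- De Smit [dS1] found examples for $p=3$. In [dS2] he showed that an example for an odd prime $p$ has degree at least $2p+2$.
- Bosma and de Smit [BdS] studied the finite set $\mathcal S_n$ of class number quotients of arithmetically equivalent fields of degree $n$, for small $n$. For $n\le15$ only the primes $2,3,5$ can appear.

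To my knowledge, all earlier examples come from explicit computations for small primes.

### New results

**Theorem A.** *Let $m\ge2$ and let $A_1,\dots,A_m$ be finite abelian groups. There are pairwise locally isomorphic totally real fields $K_1,\dots,K_m$ and a finite abelian group $X$ such that*
$$\mathrm{Cl}(K_i)\cong A_i\oplus X\qquad(1\le i\le m).$$

**Corollary.** *Every positive rational number equals $h(K)/h(K')=\mathrm{Reg}(K')/\mathrm{Reg}(K)$ for some locally isomorphic fields $K,K'$. In particular $\bigcup_n\mathcal S_n=\mathbb Q_{>0}$.*

**Theorem B.** *Let $a,b$ be odd positive integers with $n=\mathrm{lcm}(a,b)>1$. There are locally isomorphic totally real fields $K,K'$ of degree $4n$ and a finite abelian group $X$ such that*
$$\mathrm{Cl}(K)\cong\mathbb Z/a\oplus X,\qquad \mathrm{Cl}(K')\cong\mathbb Z/b\oplus X.$$

Thus $p\in\mathcal S_{4p}$ for every odd prime $p$. This degree is less than twice de Smit's lower bound.

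**Theorem C.** *Let $p$ be an odd prime and let $A,A'$ be finite abelian $p$-groups. There are locally isomorphic totally real fields whose $p$-class groups are isomorphic to $A$ and $A'$ respectively, and whose $\ell$-class groups are isomorphic for all $\ell\ne p$.*

So for no odd $p$ does the adele ring determine whether $p$ divides the class number. In each theorem the proof gives infinitely many examples of one fixed degree.

### Method

The starting point is the method of T. and V. Dokchitser [DD]. They evaluate arithmetic invariants on relations between permutation representations, especially dihedral ones, and compute the local terms by restricting the relation to decomposition groups. For elliptic curves these local terms determine a quotient of regulators modulo squares, the regulator constant. Bartel [Ba] carried regulator constants over to units and class numbers.

We use a dihedral relation to construct fields. We arrange that its restriction to every decomposition group vanishes, and we show that it treats the primes dividing the group order independently (§2). We then prescribe its value on class groups, and hence on regulators, one prime at a time.

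For odd primes we use genus theory and Chebotarev's theorem (§§3–4). This is an equivariant relative of the constructions of Yahagi [Ya] and Takeuchi [Ta], and it needs no hypothesis on the class number of the base field. For the prime $2$ we follow Sunada's idea [Su] of using Gassmann equivalent subgroups with different abelianisations (§5).

Apart from standard class field theory, we use one external result. It is needed only for Theorem A and its corollary.

**Theorem 1.1** (Ozaki [Oz]; in this form Hajir–Maire–Ramakrishna [HMR]). *For every finite $2$-group $\Gamma$ there is a totally real number field $F$ whose maximal everywhere unramified $2$-extension has Galois group $\Gamma$.*

This is the main theorem of [HMR] with $p=2$ and base field $\mathbb Q$. The extension $F/\mathbb Q$ constructed there is ramified only at finite primes.

**Notation.** We write $A_p$ for the $p$-part of a finite abelian group $A$. Let $p$ be odd, let $\Delta$ be an elementary abelian $2$-group, and let $V$ be a $\mathbb Z_p[\Delta]$-module. Then $V=\bigoplus_\chi V^\chi$ denotes its decomposition into eigenspaces for the characters $\chi:\Delta\to\{\pm1\}$.

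## 2. A dihedral relation

In §§2–4, $E/k$ is a Galois extension of totally real fields whose group $\Delta$ is an elementary abelian $2$-group. We fix a nontrivial character $\varepsilon$ of $\Delta$ and put $d=[k:\mathbb Q]$.

Call an extension $N/E$ **admissible** if:

1. $C=\mathrm{Gal}(N/E)$ is cyclic of odd order;
2. $N/k$ is Galois, and $\Delta$ acts on $C$ through $\varepsilon$;
3. every prime that ramifies in $N/E$ lies above a prime of $k$ that splits completely in $E$.

Such an $N$ is totally real. Choosing a Sylow $2$-subgroup, we write $G=\mathrm{Gal}(N/k)=C\rtimes\Delta$. The subgroup $\ker\varepsilon\subset\Delta$ is central in $G$.

For $s,t\in\Delta$ with $\varepsilon(s)=\varepsilon(t)=-1$, consider the formal sum of subgroups
$$\Theta=\langle s\rangle-\langle t\rangle-C\langle s\rangle+C\langle t\rangle .$$
For $|C|=3$ this is one of the relations of $D_{12}$ in [DD, Example 2.4]. We write $N^s$ and $E^s$ for fixed fields. The first lemma applies the localisation principle of [DD, Theorem 2.36].

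**Lemma 2.1.** *If $E^s$ and $E^t$ are locally isomorphic, then so are $N^s$ and $N^t$.*

*Proof.* Let $D\subset G$ be a decomposition group at a place $v$ of $k$, with inertia group $I$. We first check that $D$ is abelian. If $v$ splits completely in $E$, then $D\subset C$. Otherwise $I\cap C=1$, so $D$ embeds in the abelian group $D/I\times\Delta$.

Consequently there are two cases. Either $D\subset G_0:=C\times\ker\varepsilon$, or $D$ contains an element inverting $C$. In the second case $D\cap C=1$, so $D$ is conjugate to a subgroup of $\Delta$.

We claim that
$$G/\langle s\rangle\ \sqcup\ G/C\langle t\rangle\ \cong\ G/\langle t\rangle\ \sqcup\ G/C\langle s\rangle\tag{1}$$
as $D$-sets. It suffices to check this for $G_0$ and for $\Delta$.

As $G_0$-sets, $G/\langle s\rangle\cong G_0$ and $G/C\langle s\rangle\cong G_0/C$, and likewise for $t$.

As $\Delta$-sets, $G/C\langle s\rangle\cong\Delta/\langle s\rangle$. For $1\neq\gamma\in C$, the stabiliser $\langle\gamma^2s\rangle$ of the coset $\gamma\langle s\rangle$ meets $\Delta$ trivially. So $G/\langle s\rangle$ is the union of $\Delta/\langle s\rangle$ and $(|C|-1)/2$ free orbits. The same holds for $t$, which proves (1).

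By Galois theory, (1) says that $(N^s\times E^t)\otimes_kk_v\cong(N^t\times E^s)\otimes_kk_v$. Take the product over all $v\mid\ell$. An étale algebra is a product of fields in a unique way, so we may cancel $E^s\otimes\mathbb Q_\ell\cong E^t\otimes\mathbb Q_\ell$. ∎

The second lemma separates the primes. For a prime $\ell$, possibly $2$, let $C'$ be the prime-to-$\ell$ part of $C$, and put $N_\ell=N^{C'}$. Thus $N_\ell=E$ if $\ell\nmid|C|$.

**Lemma 2.2.** *There is a finite abelian $\ell$-group $Y_\ell$ such that, for all $s\in\Delta$ with $\varepsilon(s)=-1$,*
$$\mathrm{Cl}(N^s)_\ell\cong\mathrm{Cl}(N_\ell^s)_\ell\oplus Y_\ell .$$

*Proof.* We use the known fact that class groups depend additively on permutation modules (cf. [Bo]). Let $\mathcal C$ be the idele class group of $N$, and let $\mathcal U$ be the group of ideles that are units at all finite places. For a module $P$ over $\mathcal O=\mathbb Z_{(\ell)}[G]$, put
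$$\Phi(P)=\mathrm{coker}\big(\mathrm{Hom}_G(P,\mathcal U\otimes\mathbb Z_{(\ell)})\to\mathrm{Hom}_G(P,\mathcal C\otimes\mathbb Z_{(\ell)})\big).$$
This functor is additive. For $H\subset G$, the groups $\mathcal U^H$ and $\mathcal C^H$ are the corresponding groups of $N^H$, the latter by Hilbert 90. Hence $\Phi(\mathbb Z_{(\ell)}[G/H])=\mathrm{Cl}(N^H)_\ell$.

Let $e=|C'|^{-1}\sum_{g\in C'}g$, a central idempotent of $\mathcal O$, and put $\mathcal O'=(1-e)\mathcal O$. Then
$$\mathbb Z_{(\ell)}[G/\langle s\rangle]\cong\mathbb Z_{(\ell)}[G/C'\langle s\rangle]\ \oplus\ \mathcal O'/\mathcal O'(s-1).$$
It suffices to show that the last summand does not depend on $s$.

Let $\varepsilon(t)=-1$. Then $z=st$ is central and $z^2=1$. Let $\gamma$ generate $C'$, and set $u=\gamma+z\gamma^{-1}$. We have
$$su=ut,\qquad u\,(\gamma-z\gamma^{-1})=\gamma^{-2}(\gamma^4-1).$$
The element $g=\gamma^4$ generates $C'$, and
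$$(g-1)\sum_{i=0}^{|C'|-1}ig^i=|C'|\,(1-e).$$
So $u$ is invertible in $\mathcal O'$. Right multiplication by $u$ is therefore an automorphism of the left module $\mathcal O'$, and it carries $\mathcal O'(s-1)$ onto $\mathcal O'(t-1)$. ∎

## 3. Prescribing eigenspaces of the class group

In this section $p$ is an odd prime and $q>1$ is a power of $p$.

**Lemma 3.1** (auxiliary primes). *Let $T$ be a finite set of primes of $E$, let $\Lambda=\mathcal O_{E,T}^\times\otimes\mathbb Z_p$, and let $\lambda:\Lambda\to\mathbb Z/q$ be a homomorphism. Let $\mathcal H/E$ be a finite abelian $p$-extension with $\mathcal H\cap E(\mu_q)=E$, and let $g\in\mathrm{Gal}(\mathcal H/E)$.*

*Then there are infinitely many primes $w$ of $E$, unramified and of degree one over $\mathbb Q$, such that:*

- *$\mathrm Nw\equiv1\pmod q$;*
- *the Frobenius of $w$ in $\mathcal H/E$ is $g$;*
- *some surjection $\rho:\mathcal O_w^\times\to\mathbb Z/q$ induces $\lambda$ on $\Lambda$.*

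*Proof.* Put $E'=E(\mu_q)$. Let $\Omega$ be obtained from $E'$ by adjoining the $q$-th roots of all $T$-units of $E$.

Since $E$ is real, the abelian group $\mathrm{Gal}(E'/E)$ contains an element $\iota$ acting on $\mu_q$ by inversion. As $q$ is odd, it follows that $H^1(\mathrm{Gal}(E'/E),\mu_q)=0$. So $\Lambda/q\Lambda$ injects into $E'^\times/E'^{\times q}$, and Kummer theory gives $\mathrm{Gal}(\Omega/E')=\mathrm{Hom}(\Lambda,\mu_q)$.

The element $\iota$ acts on this group by inversion, and it acts trivially on $\mathrm{Gal}(\mathcal HE'/E')$. Hence $\Omega\cap\mathcal HE'=E'$, and
$$\mathrm{Gal}(\mathcal H\Omega/E')=\mathrm{Gal}(\mathcal H/E)\times\mathrm{Hom}(\Lambda,\mu_q).$$

Fix a generator $\zeta$ of $\mu_q$. By Chebotarev's theorem for $\mathcal H\Omega/E$, a positive density of primes $w$ lie below a prime $\mathfrak Q$ with Frobenius $(g,\zeta^\lambda)$. We may discard those that lie in $T$, divide $p$, or are ramified or of degree greater than one over $\mathbb Q$. For the others, define $\rho$ by
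$$x^{(\mathrm Nw-1)/q}\equiv\zeta^{\rho(x)}\pmod{\mathfrak Q}.$$
All three conditions hold. ∎

For a finite set $S$ of primes of $E$ not above $p$, let $\mathcal H_S$ be the maximal abelian $p$-extension of $E$ that is unramified outside $S$ and has all ramification indices dividing $q$. It is a finite extension.

**Lemma 3.2** (genus theory). *Let $N\subset\mathcal H_S$ be cyclic of degree $q$ over $E$, with group $C$, and totally ramified at every prime of $S$. Then the Artin map identifies the coinvariants $(\mathrm{Cl}(N)_p)_C$ with $\mathrm{Gal}(\mathcal H_S/N)$.*

*Proof.* Let $N^*/N$ be the unramified abelian extension with group $(\mathrm{Cl}(N)_p)_C$. The group $\mathrm{Gal}(N^*/E)$ is a central extension of the cyclic group $C$, so it is abelian. Hence $N^*\subset\mathcal H_S$.

Conversely, $\mathcal H_S/N$ is unramified, by comparison of ramification indices, and $C$ acts trivially on its Galois group. Hence $\mathcal H_S\subset N^*$. ∎

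Choose $c\ge0$ such that every $\mathrm{Cl}(E)_p^\chi$ can be generated by $c$ elements. Write
$$\mathrm{Cl}(E)_p^\chi\cong\bigoplus_{j=1}^c\mathbb Z/h_{\chi,j},$$
where the $h_{\chi,j}$ are powers of $p$, possibly equal to $1$.

**Proposition 3.3.** *Let $1\le r\le d-1$. For each $\chi\notin\{1,\varepsilon\}$, let $B_\chi$ be an abelian group killed by $q$ and generated by $r$ elements. There are infinitely many admissible extensions $N/E$ of degree $q$ such that*
$$\mathrm{Cl}(N)_p^\chi\cong B_\chi\oplus\bigoplus_{j=1}^c\mathbb Z/(qh_{\chi,j})\qquad\text{for all }\chi\notin\{1,\varepsilon\}.$$
*If $p\nmid h(E)$, $c=0$ and $r\le d-2$, we can also arrange that $\mathrm{Cl}(N)_p^1=\mathrm{Cl}(N)_p^\varepsilon=0$.*

*Proof.* We first build a ray class group with the required eigenspaces. We then show that the class group of $N$ is no larger than genus theory forces it to be. Put $M=c+r+1$.

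**Step 1: a presentation of ray class groups.** Choose a finite $\Delta$-stable set $T$ of primes generating $\mathrm{Cl}(E)$. Include in $T$ the primes above $c$ primes of $k$ that split completely in $E$. Put $P=\mathbb Z_p[T]$ and $\Lambda=\mathcal O_{E,T}^\times\otimes\mathbb Z_p$. For each $\chi$ there is an exact sequence
$$0\to(\mathcal O_E^\times\otimes\mathbb Z_p)^\chi\to\Lambda^\chi\xrightarrow{\ \mathrm{div}\ }P^\chi\to\mathrm{Cl}(E)_p^\chi\to0 .$$
By Dirichlet's theorem, the first term is free of rank $d$ if $\chi\ne1$, and of rank $d-1$ if $\chi=1$. Let $u_1,u_2,\dots$ be a basis of it.

By the elementary divisor theorem, we can choose a basis $f_1,\dots,f_\nu$ of $P^\chi$, where $\nu\ge c$, and complete the $u_l$ to a basis of $\Lambda^\chi$ by elements $x_1,\dots,x_\nu$ with
$$\mathrm{div}\,x_j=h_{\chi,j}f_j\quad(j\le c),\qquad\mathrm{div}\,x_j=f_j\quad(j>c).$$
Let $x_j^*,u_l^*:\Lambda^\chi\to\mathbb Z/q$ be the coordinate functions modulo $q$. We suppress the dependence of these choices on $\chi$.

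Suppose that $w_1,\dots,w_j\notin T$ are primes as in Lemma 3.1, lying above distinct rational primes. Let $\rho_i$ be the associated surjections, and let $\lambda_i:\Lambda\to\mathbb Z/q$ be the maps they induce. Let $S_j$ be the set of all $\Delta$-conjugates of $w_1,\dots,w_j$, and put $R_j=\mathrm{Gal}(\mathcal H_{S_j}/E)$. Since $T$ generates the class group, class field theory gives
$$R_j=\mathrm{coker}\Big(\Lambda\to P\oplus\bigoplus_{i\le j}J_i\Big),\qquad J_i=\bigoplus_{\delta\in\Delta}\mathcal O_{\delta w_i}^\times/\mathcal O_{\delta w_i}^{\times q}.$$

Each $J_i$ is free of rank one over $(\mathbb Z/q)[\Delta]$. Applying $\rho_i$ to the $w_i$-coordinate identifies $J_i^\chi$ with $\mathbb Z/q$. Let $g_i\in J_i^\chi$ correspond to $1$. Then
$$R_j^\chi=\Big(P^\chi\oplus\bigoplus_{i\le j}(\mathbb Z/q)\,g_i\Big)\Big/\Big\{\mathrm{div}\,x+\sum_{i\le j}\lambda_i(x)g_i\ :\ x\in\Lambda^\chi\Big\}.\tag{2}$$
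The restriction map $R_j^\chi\to R_{j-1}^\chi$ is the quotient by $g_j$.

**Step 2: choice of $\lambda_1,\dots,\lambda_M$.** We fix these maps before choosing the primes. They can be specified separately on each $\Lambda^\chi$.

Let $\chi\notin\{1,\varepsilon\}$. Write $B_\chi=\bigoplus_{l=1}^r\mathbb Z/b_l$ with $b_l\mid q$, and put $b_{r+1}=1$. On $\Lambda^\chi$ set
$$\lambda_j=x_j^*\quad(1\le j\le c),\qquad\lambda_{c+l}=b_lu_l^*\quad(1\le l\le r+1).$$
This is possible because $r+1\le d$. Besides $qg_i=0$, the relations defining $R_M^\chi$ are then
$$h_{\chi,j}f_j+g_j=0\ \ (j\le c),\qquad f_j=0\ \ (j>c),\qquad b_lg_{c+l}=0\ \ (l\le r+1).$$
Put $z_j=f_j$ for $j\le c$, and $z_j=g_j$ for $c<j\le M$. We obtain
$$R_M^\chi=\bigoplus_{j=1}^M\langle z_j\rangle\cong\bigoplus_{j=1}^c\mathbb Z/(qh_{\chi,j})\ \oplus\ B_\chi,\qquad g_j\in\langle z_j\rangle,\qquad z_M=0.\tag{3}$$
Note that $z_j$ already defines an element of $R_j^\chi$.

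On $\Lambda^1$ and $\Lambda^\varepsilon$ we set all $\lambda_i=0$, except when proving the last assertion of the proposition. In that case $M=r+1\le d-1$, and we set:

- on $\Lambda^1$: $\lambda_i=u_i^*$ for all $i$;
- on $\Lambda^\varepsilon$: $\lambda_i=u_i^*$ for $i<M$, and $\lambda_M=-\sum_{i<M}u_i^*$.

With these choices, (2) gives
$$R_M^1=0,\qquad R_M^\varepsilon\cong\mathbb Z/q.\tag{4}$$
In both cases $\sum_i\lambda_i=0$ on $\Lambda^\varepsilon$.

**Step 3: choice of the primes.** Use Lemma 3.1 to choose $w_1$ inducing $\lambda_1$. Given $w_1,\dots,w_j$ with $j<M$, let $\mathcal H\subset\mathcal H_{S_j}$ be the extension of $E$ with group $\bigoplus_{\chi\ne1,\varepsilon}R_j^\chi$. This group has no nonzero quotient with trivial $\Delta$-action, whereas $E(\mu_q)/k$ is abelian. Hence $\mathcal H\cap E(\mu_q)=E$.

By Lemma 3.1 we can therefore choose $w_{j+1}$, above a new rational prime, which induces $\lambda_{j+1}$ and satisfies
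$$\mathrm{Frob}(w_{j+1})=z_j\ \text{ in }R_j^\chi\qquad\text{for every }\chi\notin\{1,\varepsilon\}.\tag{5}$$

**Step 4: the field $N$.** Since $\sum_i\lambda_i=0$ on $\Lambda^\varepsilon$, presentation (2) gives a homomorphism
$$\varphi:R_M\to R_M^\varepsilon\to\mathbb Z/q,\qquad P^\varepsilon\mapsto0,\quad g_i\mapsto1 .$$
Let $N$ be the fixed field of $\ker\varphi$. It is Galois over $k$, and $\Delta$ acts on $C=\mathrm{Gal}(N/E)\cong\mathbb Z/q$ through $\varepsilon$.

A unit at $w_i$ on which $\rho_i$ takes the value $1$ has $\varepsilon$-component $|\Delta|^{-1}g_i$. So $\varphi$ is surjective on the inertia group at $w_i$. Thus $N/E$ is totally ramified at every prime of $S_M$, and it is admissible. Varying $w_1$ gives infinitely many such $N$.

Put $\mathcal A=\mathrm{Cl}(N)_p$. By Lemma 3.2 there is a $\Delta$-equivariant isomorphism
$$\mathcal A_C\cong\ker\varphi.\tag{6}$$

**Step 5: from coinvariants to the class group.** Since $\ker\varepsilon$ is a central $2$-subgroup of $G$, we have a decomposition of $G$-modules
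$$\mathcal A=\mathcal A^+\oplus\mathcal A^-,\qquad\mathcal A^+=\mathcal A^{\ker\varepsilon}=\mathcal A^1\oplus\mathcal A^\varepsilon,\qquad\mathcal A^-=\bigoplus_{\chi\ne1,\varepsilon}\mathcal A^\chi .$$
By (6), $(\mathcal A^-)_C=\bigoplus_{\chi\ne1,\varepsilon}R_M^\chi$.

Let $\mathfrak P_i$ be the unique prime of $N$ above $w_i$. Its class in $\mathcal A$ lies in $\mathcal A^C$. Since $\mathcal A^C$ is $\Delta$-stable, so does each component $[\mathfrak P_i]^\chi$.

Let $\pi_i\in R_M$ be the image of $[\mathfrak P_i]$ under (6), that is, the Frobenius of $\mathfrak P_i$. The primes $\mathfrak P_i$ and $w_i$ have the same residue field. So $\pi_i$ restricts to $\mathrm{Frob}(w_i)$ in $R_{i-1}$.

Fix $\chi\notin\{1,\varepsilon\}$. The kernel of $R_M^\chi\to R_j^\chi$ is generated by $g_{j+1},\dots,g_M$. So (3) and (5) give
$$\pi_{j+1}^\chi\equiv z_j\pmod{\langle z_{j+1},\dots,z_M\rangle}\qquad(1\le j<M).$$
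As $z_M=0$, descending induction on $j$ shows that $\pi_2^\chi,\dots,\pi_M^\chi$ generate $R_M^\chi$.

Hence the submodule $(\mathcal A^-)^C$ surjects onto $(\mathcal A^-)_C$. The ring $\mathbb Z_p[C]$ is local, so Nakayama's lemma gives $\mathcal A^-=(\mathcal A^-)^C$. Thus $C$ acts trivially on $\mathcal A^-$, and $\mathcal A^\chi\cong R_M^\chi$ for all $\chi\notin\{1,\varepsilon\}$. By (3), this is the first assertion.

In the situation of the last assertion, (4) and (6) give $(\mathcal A^+)_C=0$. So $\mathcal A^+=0$, again by Nakayama's lemma. ∎

## 4. All odd primes at once

**Theorem 4.1.** *Let $s_1,\dots,s_m$ be a basis of $\Delta$, with $m\ge2$. Suppose that the fields $E_i=E^{s_i}$ are pairwise locally isomorphic and that the odd parts of their class groups are isomorphic. Let $n>1$ be odd and let $1\le r\le d-1$. Let $A_1,\dots,A_m$ be abelian groups, each killed by $n$ and generated by $r$ elements.*

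*Then there are infinitely many tuples of pairwise locally isomorphic totally real fields $K_1,\dots,K_m$ with $[K_i:E_i]=n$ and*
$$\mathrm{Cl}(K_i)\cong\mathrm{Cl}(E_i)_2\oplus A_i\oplus X,$$
*where $X$ is independent of $i$. If $n$ is a power of a prime $p\nmid h(E)$ and $r\le d-2$, we can arrange that $p\nmid|X|$.*

*Proof.* Define $\varepsilon$ by $\varepsilon(s_i)=-1$ for all $i$. Define $\chi_i$ by $\chi_i(s_i)=1$ and $\chi_i(s_j)=-1$ for $j\ne i$. The $\chi_i$ are distinct and differ from $1$ and $\varepsilon$.

For each prime $p\mid n$, let $q$ be the $p$-part of $n$. Apply Proposition 3.3 with $B_{\chi_i}=(A_i)_p$ and all other $B_\chi=0$, and call the resulting field $N_p$. The compositum $N$ of the $N_p$ is admissible of degree $n$, and the notation $N_p$ agrees with that of Lemma 2.2.

Put $K_i=N^{s_i}$. These fields are pairwise locally isomorphic by Lemma 2.1. They are ramified at the auxiliary primes, so varying those primes gives infinitely many tuples.

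If $\ell\nmid n$, Lemma 2.2 gives $\mathrm{Cl}(K_i)_\ell\cong\mathrm{Cl}(E_i)_\ell\oplus Y_\ell$. This has the required form, both for $\ell=2$ and for odd $\ell$.

Now let $p\mid n$. Since $p$ is odd, $\mathrm{Cl}(N_p^{s_i})_p$ is the group of $s_i$-invariants of $\mathrm{Cl}(N_p)_p$. Therefore
$$\mathrm{Cl}(K_i)_p\cong Y_p\oplus\mathrm{Cl}(N_p)_p^1\oplus(A_i)_p\oplus\bigoplus_{\substack{\chi\ne1\\ \chi(s_i)=1}}\ \bigoplus_{j=1}^c\mathbb Z/(qh_{\chi,j}).$$
In the same way,
$$\mathrm{Cl}(E_i)_p\cong\mathrm{Cl}(k)_p\oplus\bigoplus_{\substack{\chi\ne1\\ \chi(s_i)=1}}\ \bigoplus_{j=1}^c\mathbb Z/h_{\chi,j}.$$
The last group is independent of $i$ by hypothesis. The list of the $h_{\chi,j}$ occurring in it has length $c(2^{m-1}-1)$ for every $i$. So this list is independent of $i$ up to order. Hence $\mathrm{Cl}(K_i)_p\cong(A_i)_p\oplus X_p$ with $X_p$ independent of $i$.

For the last assertion take $c=0$. Then $Y_p=0$ because $N=N_p$, and Proposition 3.3 lets us make $\mathrm{Cl}(N_p)_p^1=0$. ∎

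## 5. The prime 2 and the proof of Theorem A

Subgroups of a finite group $\Gamma$ are *Gassmann equivalent* if they meet each conjugacy class in the same number of elements. Equivalently, their coset spaces have the same permutation character.

**Lemma 5.1.** *Let $D=D_0\supset D_1\supset\dots\supset D_L=1$ be a chain of normal subgroups of a finite $2$-group $D$, with successive indices $2$. Then $D$ embeds in a finite $2$-group $\Gamma$ with the following property: any $g,g'\in D$ that have the same order in $D/D_l$ for every $l$ are conjugate in $\Gamma$.*

*Proof.* The sets $D/D_l$ are the levels of a rooted binary tree. Its automorphism group $\Gamma$ is a $2$-group, and $D$ embeds in $\Gamma$ by left multiplication.

Let $o_l$ be the common order of $g$ and $g'$ in $D/D_l$. All their orbits on level $l$ have length $o_l$. If $o_{l+1}=o_l$, then $g^{o_l}$ and $g'^{o_l}$ both fix level $l+1$. Otherwise both swap the two children of every vertex of level $l$.

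We construct a conjugating automorphism $\psi$ level by level. Suppose $\psi g=g'\psi$ on level $l$. Choose one vertex $v$ in each $g$-orbit on that level, and map its two children bijectively to those of $\psi(v)$. Extend by $\psi(g^ay)=g'^a\psi(y)$. By the previous paragraph this is a well-defined bijection of level $l+1$, compatible with $\psi$ on level $l$. ∎

**Proposition 5.2.** *Let $A_1,\dots,A_m$ be finite abelian $2$-groups, and let $\Delta=(\mathbb Z/2)^m$ have basis $s_1,\dots,s_m$. There are a finite $\Delta$-module $W$ and a finite $2$-group $\Gamma\supset W\rtimes\Delta$ such that:*

- *the subgroups $H_i=W\rtimes\langle s_i\rangle$ are Gassmann equivalent in $\Gamma$;*
- *$H_i^{\mathrm{ab}}\cong A_i\oplus X_0$, with $X_0$ independent of $i$.*

*Proof.* Call a $\Delta$-module $W$ of $2$-power order *balanced* if it has a chain of submodules from $W$ to $0$, with successive indices $2$, satisfying the following condition. For each $x\in W$ and each member $W'$ of the chain, the order of $(1+s_i)x$ in $W/W'$ is independent of $i$.

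A direct sum of balanced modules is balanced: run through the chain of the first summand, and then through that of the second.

*Building blocks.* For $j\ge1$ let
$$V_j=(\mathbb Z/2^{j+1})\,e\oplus(\mathbb Z/2^j)\,f,\qquad\tau(e)=e+2^{j-1}f,\quad\tau(f)=f.$$
Then $\tau^2=1$. Fix an index $i_0$. Let $s_{i_0}$ act trivially on $V_j$, and let every other $s_i$ act as $\tau$.

We claim that $V_j$ is balanced for the chain
$$\langle e,f\rangle\supset\langle2e,f\rangle\supset\dots\supset\langle f\rangle\supset\langle2f\rangle\supset\dots\supset0 .$$
For $x=ae+bf$ we must compare $2x$ with $(1+\tau)x=2x+2^{j-1}af$. These are equal if $a$ is even, and they are always equal modulo $\langle f\rangle$. If $a$ is odd, both have order $2^j$ in $V_j$ and in $V_j/\langle f\rangle$, hence in every intermediate quotient. This proves the claim.

The $s_{i_0}$-coinvariants of $V_j$ are $\mathbb Z/2^{j+1}\oplus\mathbb Z/2^j$. For $i\ne i_0$, the $s_i$-coinvariants are $\mathbb Z/2^{j+1}\oplus\mathbb Z/2^{j-1}$. So the $s_i$-coinvariants of $V_1\oplus\dots\oplus V_a$ are one fixed group $Z$ for $i\ne i_0$, and are isomorphic to $\mathbb Z/2^a\oplus Z$ for $i=i_0$.

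Take one such module for each index $i_0$ and each cyclic factor $\mathbb Z/2^a$ of $A_{i_0}$, and let $W$ be their direct sum. Then $W$ is balanced, and
$$H_i^{\mathrm{ab}}\cong W/(s_i-1)W\oplus\mathbb Z/2\cong A_i\oplus X_0$$
with $X_0$ independent of $i$.

*The group $\Gamma$.* Put $D=W\rtimes\Delta$, and let $\varepsilon$ be the character with $\varepsilon(s_i)=-1$ for all $i$. Choose a chain as in Lemma 5.1 that begins with $D_1=W\rtimes\ker\varepsilon$, passes through $W$, and then follows the balanced chain of $W$.

Let $x\in W$. If $D_1\supset D_l\supset W$, then $xs_i$ has order $2$ in $D/D_l$. If $D_l\subset W$, its order is twice that of $(1+s_i)x$ in $W/D_l$. In both cases the order is independent of $i$.

So $xs_1,\dots,xs_m$ are conjugate in the group $\Gamma$ of Lemma 5.1. Since $H_i=W\sqcup Ws_i$, the $H_i$ are Gassmann equivalent. ∎

**Proof of Theorem A.** Choose $r\ge1$ such that every $A_i$ is generated by $r$ elements. Apply Proposition 5.2 to the groups $(A_i)_2$, and put $D=W\rtimes\Delta$. Replacing $\Gamma$ by $\Gamma\times(\mathbb Z/2)^r$, we may assume that $[\Gamma:D]\ge r+1$.

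By Theorem 1.1 there is a totally real field $F$ whose maximal unramified $2$-extension $L$ has group $\Gamma$. The field $L$ is totally real. Put
$$k=L^D,\qquad E=L^W,\qquad E_i=E^{s_i}=L^{H_i}.$$
Then $\mathrm{Gal}(E/k)=\Delta$ and $[k:\mathbb Q]\ge r+1$. The fields $E_i$ have the following three properties.

*Their $2$-class groups are as required.* By maximality, $L$ has odd class number. So $L$ contains the Hilbert $2$-class field of $E_i$, and
$$\mathrm{Cl}(E_i)_2\cong H_i^{\mathrm{ab}}\cong(A_i)_2\oplus X_0.$$

*They are locally isomorphic.* The extension $L/F$ is unramified, so its decomposition groups are cyclic. A finite set with an action of a cyclic group is determined by its permutation character. So the sets $\Gamma/H_i$ are isomorphic over every decomposition group.

*Their odd class groups are isomorphic* (as in [Pe]). For odd $p$, a $\mathbb Z_p[\Gamma]$-lattice is determined by its character, because $p\nmid|\Gamma|$. Hence
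$$\mathrm{Cl}(E_i)_p\cong\mathrm{Cl}(L)_p^{H_i}=\mathrm{Hom}_\Gamma(\mathbb Z_p[\Gamma/H_i],\mathrm{Cl}(L)_p)$$
is independent of $i$.

Now apply Theorem 4.1 to the odd parts of the $A_i$, with any odd $n>1$ that kills them. We obtain pairwise locally isomorphic totally real fields with $\mathrm{Cl}(K_i)\cong A_i\oplus X_0\oplus X$. ∎

**Proof of the Corollary.** To obtain $a/b$, take $A_1=\mathbb Z/a$ and $A_2=\mathbb Z/b$ in Theorem A. The statement about regulators follows because the leading coefficient of $\zeta_K$ at $0$ is $-h(K)\mathrm{Reg}(K)/2$ for totally real $K$. ∎

## 6. Proofs of Theorems B and C

We use one explicit base field. Put
$$k=\mathbb Q(\sqrt2),\qquad\theta_1=\sqrt{3+\sqrt2},\qquad\theta_2=\sqrt{3-\sqrt2},\qquad E_i=k(\theta_i),\qquad E=E_1E_2 .$$
Then $\theta_1\theta_2=\sqrt7$. The field $E$ is totally real, Galois of degree $8$ over $\mathbb Q$, and biquadratic over $k$. Let $s_i$ generate $\mathrm{Gal}(E/E_i)$. The quartic fields $E_1$ and $E_2$ are isomorphic, since both are defined by $x^4-6x^2+7$.

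**Proof of Theorem B.** Apply Theorem 4.1 with $m=2$, $d=2$, $r=1$, $A_1=\mathbb Z/a$ and $A_2=\mathbb Z/b$. The resulting fields have degree $4n$, and $\mathrm{Cl}(E_1)_2\cong\mathrm{Cl}(E_2)_2$ can be absorbed into $X$. ∎

For Theorem C we need base fields of large degree with class number prime to $p$.

**Lemma 6.1.** *No odd prime divides $h(E)$.*

*Proof.* For odd $p$, each $\Delta$-eigenspace of $\mathrm{Cl}(E)_p$ embeds in the class group of $E_1$, $E_2$ or $\mathbb Q(\sqrt2,\sqrt7)$. The same argument reduces the last field to $\mathbb Q(\sqrt2)$, $\mathbb Q(\sqrt7)$ and $\mathbb Q(\sqrt{14})$, which have class number one. It remains to show that $h(E_1)=1$.

The polynomial $x^4-6x^2+7$ has discriminant $7168$. So the Minkowski bound of $E_1$ is at most $\frac{3}{32}\sqrt{7168}<8$. We check the primes of norm at most $7$.

- The element $\theta_1-1$ has the Eisenstein minimal polynomial $x^4+4x^3-8x+2$. So it generates the unique prime above $2$.
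- The primes $3$ and $5$ are inert in $k$, so the primes above them have norm at least $9$.
- Above $7$, we have $(3+\sqrt2)=(\theta_1)^2$. The prime $(3-\sqrt2)$ is inert in $E_1/k$, because $3+\sqrt2\equiv-1$ modulo it and $-1$ is not a square modulo $7$.

Thus every prime of norm at most $7$ is principal. ∎

**Lemma 6.2.** *Let $q>1$ be a power of an odd prime $p$. There is a cyclic extension $F/\mathbb Q$ of degree $q$ with $p\nmid h(EF)$.*

*Proof.* Put $\mathcal G=\mathrm{Gal}(E/\mathbb Q)$. Since $E$ is totally real and $p\nmid|\mathcal G|$, Dirichlet's theorem lets us identify $U=\mathcal O_E^\times\otimes\mathbb Z_p$ with the augmentation ideal of $\mathbb Z_p[\mathcal G]$. Let $\lambda:U\to\mathbb Z/q$ be the coefficient of the identity, taken modulo $q$.

Apply Lemma 3.1 with $T=\emptyset$ and $\mathcal H=E$. We obtain a prime $w$ inducing $\lambda$, above a rational prime $\ell\equiv1\pmod q$ that splits completely in $E$. Let $S$ be the set of primes of $E$ above $\ell$. The map
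$$U\to\bigoplus_{w'\in S}\mathcal O_{w'}^\times/\mathcal O_{w'}^{\times q}\cong(\mathbb Z/q)[\mathcal G]$$
is $u\mapsto\sum_{g}\lambda(g^{-1}u)\,g$. Its image is the augmentation ideal, so its cokernel has order $q$. Since $p\nmid h(E)$, class field theory gives $[\mathcal H_S:E]=q$.

Let $F$ be the subfield of degree $q$ of $\mathbb Q(\mu_\ell)$. Then $EF/E$ is cyclic of degree $q$, totally ramified at $S$ and unramified elsewhere. So $EF=\mathcal H_S$. By Lemma 3.2 and Nakayama's lemma, $\mathrm{Cl}(EF)_p=0$. ∎

**Proof of Theorem C.** Suppose that $A$ and $A'$ are generated by $r\ge1$ elements. Choose $F$ as in Lemma 6.2 with $2q\ge r+2$. Then $EF/kF$ is a biquadratic extension of totally real fields, with
$$[kF:\mathbb Q]=2q,\qquad p\nmid h(EF),\qquad E_1F\cong E_2F.$$
Apply Theorem 4.1, including its last assertion, to this extension and the groups $A,A'$. Take for $n$ any power of $p$ greater than $1$ that kills both groups. ∎

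## 7. What is not proved

The common summand $X$ in Theorem A is not controlled. Showing that one can always take $X=0$ would in particular show that every finite abelian group is the class group of a number field. Theorem C is proved only for odd $p$. For odd $p$, the least degree of arithmetically equivalent fields with different $p$-class numbers lies between $2p+2$ and $4p$, by [dS2] and Theorem B; we do not determine it exactly.
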